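\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tdfa}{\text{\normalfont\scshape 2dfa}}
\newcommand{\size}{\operatorname{size}}

\title{From $k+1$ to $k$ heads by truncation:\\
a short proof that the trade-off is non-recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kapoutsis's theorem that, for every $k\geq1$,
the cost in size of converting two-way finite automata from $k+1$ heads
to $k$ heads has no recursive bound. The proof covers deterministic and
nondeterministic automata, unary or not, and its witnesses are finite
languages.
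\end{abstract}

\section{Introduction}

Write $\tdfa_k$ for a two-way deterministic finite automaton that has
$k$ heads. Each additional head lets such automata recognize new
languages~\cite{mo80}. It can also shorten the descriptions of languages
that were already within reach. Kutrib~\cite{ku05} conjectured that this
saving has no recursive bound at any level of the hierarchy.
Kapoutsis~\cite{ka04} proved the conjecture, together with its unary and
nondeterministic versions (see also~\cite{ka05}).

The proof in~\cite{ka04} fixes an automaton $D$ whose language needs
$k+1$ heads, and takes the \emph{union} of this language with that of an
auxiliary two-head automaton. The latter must halt on every input. It
must also accept nothing if a given Turing machine loops, and exactly the
strings beyond some length if the machine halts. Most of the work goes
into meeting these demands. A second Turing machine searches for
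computation histories of the first. Three counters bounded by $n$
simulate this search on an input of length about $\log_5\log_{30}n$. Two
bounded counters then simulate the three, and an analysis of the
intermediate values shows that these simulations never overflow.

We let the overflow happen, and use it as the signal to start $D$. Our
automaton runs a register program on two of its heads, with no
precautions, and calls $D$ if it runs out of tape. The effect is to
\emph{truncate} the language of $D$ at a length determined by the
program. On longer inputs it does not matter whether the simulation halts
or loops, since both count as rejection. So there is no termination to
enforce, no history to search for, no logarithm to compute, and no
overflow to exclude. One simulation remains, with two sweeps of the heads
per instruction.

We take from the literature two facts that~\cite{ka04} also takes: the
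head hierarchy and the undecidability of halting.
Section~\ref{sec:framework} states them and the theorem.
Sections~\ref{sec:truncation} and~\ref{sec:reduction} contain the proof.
We present the deterministic case and treat the others in short notes.

\paragraph{Related work.}
Non-recursive trade-offs go back to Meyer and Fischer~\cite{mefi71}.
Hartmanis~\cite{ha80} observed that a recursive bound leaves only
finitely many candidate machines, which can be refuted one by one. This
is the idea of Section~\ref{sec:reduction}. He also connected
non-recursive succinctness with the separation of complexity classes, and
studied machines that accept finite initial segments of a hard
language~\cite{ha78}. The use of a fixed witness for the head hierarchy
comes from~\cite{ku05,ka04}. For one-way multihead automata, the
corresponding theorem is proved with languages that are either finite or
hard, built from computation histories; see the survey~\cite{hkm09}.

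The coding of registers by prime powers is Minsky's~\cite{mi61,mi67}, and
it appears in~\cite{ka04} too. Running a counter program inside a unary
input is a familiar way to prove emptiness undecidable;
see~\cite{fe26} for a recent instance. What we add is the observation
that calling $D$ on overflow makes this plain simulation sufficient for
the whole theorem.

\section{The framework}
\label{sec:framework}

Throughout, $\mathbb N=\{1,2,\dots\}$ and $k\in\mathbb N$ is fixed.

\subsection{Multihead automata}

A $\tdfa_k$ receives an input $w$ of length $n$ as the tape
${\vdash}\,w\,{\dashv}$, whose cells we number $0,\dots,n+1$. Its $k$
read-only heads start on cell~$0$, stay on the tape, and cannot detect
one another. In each step the finite control reads the $k$ scanned
symbols, changes state, and moves one head by one cell. (A change of
state alone can be carried out by moving a head to a neighbouring cell
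and back.) The language $L(M)$ of an automaton $M$ consists of the
strings over its alphabet on which it halts in its final state. Automata
with the same language are \emph{equivalent}.

Given $M$ and $w$, we can decide whether $w\in L(M)$ by searching the
finite graph of configurations. Also, every finite language is regular,
and hence is recognized by some $\tdfa_k$.

We identify automata with their descriptions in a fixed effective
encoding. As in~\cite{ka04}, $\size$ is any computable map from
descriptions to $\mathbb N$ such that the $\tdfa_k$s of size at most $s$
form a finite list, computable from $k$ and $s$.

\paragraph{The unary and nondeterministic cases.}
A \emph{unary} automaton has a one-letter input alphabet. A
\emph{nondeterministic} one may have a choice of moves, and accepts if
some computation does. The two options give four \emph{types} of
automata. The conventions and remarks above apply to each type.

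\subsection{Removing one head}

\begin{definition}
A function $f:\mathbb N\to\mathbb N$ \emph{bounds the trade-off from
$k+1$ to $k$ heads} for a type if, within that type, every $(k+1)$-head
automaton of size at most $s$ that is equivalent to some $k$-head
automaton is equivalent to one of size at most $f(s)$, for all $s$.
\end{definition}

\begin{theorem}[Kapoutsis~\cite{ka04}]\label{thm:main}
For every $k\geq1$ and each of the four types, no recursive function
bounds the trade-off from $k+1$ to $k$ heads.
\end{theorem}

We use the head hierarchy in the following form.

\begin{fact}[{Monien~\cite[Theorem~1]{mo80}}]\label{fact:hierarchy}
For every $k\geq1$, some unary language is recognized by a two-way
deterministic automaton with $k+1$ heads but by none with $k$ heads. The
same statement holds for nondeterministic automata.
\end{fact}

These languages separate the levels over larger alphabets as well,
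because transitions on extra letters can be deleted, and one scan can
reject the strings that contain such letters. So, for the type under
discussion, we fix once and for all
\begin{center}
a $(k+1)$-head automaton $D$ with no equivalent $k$-head automaton.
\end{center}

\subsection{Register programs}

A \emph{register program} $P$ has lines $1,\dots,m$ and finitely many
registers $r_1,\dots,r_d$ that hold nonnegative integers. Each line has
one of three forms:
\begin{itemize}
\item increment $r_i$ and go to line $j$;
\item if $r_i>0$, decrement $r_i$ and go to line $j$; otherwise go to
      line $j'$;
\item halt.
\end{itemize}
The \emph{run} of $P$ starts at line~1 with all registers zero.

\begin{fact}[Minsky~\cite{mi61,mi67}]\label{fact:halting}
It is undecidable whether the run of a given register program halts.
\end{fact}

The Appendix recalls the one-paragraph reduction from Turing machines.

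The \emph{code} of the register contents is
$x=p_1^{r_1}\cdots p_d^{r_d}$, where $p_i$ is the $i$th prime. Initially
$x=1$. Incrementing $r_i$ multiplies $x$ by $p_i$, decrementing it
divides $x$ by $p_i$, and $r_i>0$ iff $p_i$ divides $x$. The \emph{peak}
of $P$ is
\[
\mu(P)=\sup\{x\mid x\text{ is a code that occurs in the run of }P\}
\in\mathbb N\cup\{\infty\}.
\]
A halting run is finite and never repeats a pair (line, code). Therefore
\begin{equation}\label{eq:time}
\text{if $P$ halts, then $\mu(P)<\infty$ and $P$ halts within
$m\cdot\mu(P)$ steps.}
\end{equation}

\subsection{Proof outline}

We first show that $k+1$ heads can recognize the strings of $L(D)$ that
are shorter than $\mu(P)$. If $P$ halts, this language is finite, so $k$
heads can recognize it too. But a $k$-head automaton of bounded size can
agree with $D$ only up to a length that we can compute. A recursive
trade-off would thus give a computable bound on the peaks of halting
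programs, and by~\eqref{eq:time} on their running times.

\section{The truncation}
\label{sec:truncation}

\begin{lemma}\label{lem:truncation}
From a register program $P$ we can compute a $\tdfa_{k+1}$ $M_P$ with
\[
L(M_P)=\{w\in L(D) : |w|<\mu(P)\}.
\]
\end{lemma}

\begin{proof}
On an input $w$ of length $n$, the automaton follows the run of $P$ with
heads~1 and~2, which exist because $k\geq1$. Any other heads wait on
cell~$0$. Between instructions, the line number is in the finite control,
head~1 is on the cell whose number is the current code $x$, and head~2 is
on cell~$0$. To set this up, head~1 first moves to cell~$1$. An
instruction on $r_i$ takes two sweeps, in which we write $p=p_i$.
\begin{enumerate}
\item Walk head~1 back to $\vdash$, advancing head~2 by one cell per step
and counting the steps modulo~$p$. Now head~2 is on cell $x$, and the
control knows whether $p$ divides $x$. So it knows the next line, and
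whether the next code is $px$, $x/p$, or $x$.
\item Walk head~2 back to $\vdash$, advancing head~1 by $p$ cells per
step, by one cell per $p$ steps, or by one cell per step, respectively.
This takes head~1 to the next code.
\end{enumerate}
If $P$ halts, then $M_P$ rejects. If head~1 ever arrives at $\dashv$,
even on its first move, then $M_P$ abandons the simulation at once,
returns both heads to $\vdash$, and passes control to $D$. The automaton
consists of $D$ and finitely many further states, whose transitions can
be written down from $P$.

Whenever a first sweep begins we have $x\leq n$, so head~2 stays on the
tape. Head~1 moves right only on its way from cell~$0$ to a code of the
run. Hence the simulation brings head~1 to cell $n+1$ iff some code of
the run exceeds $n$, that is, iff $n<\mu(P)$. In that case $D$ is started
in its initial configuration, and $M_P$ accepts iff $w\in L(D)$.
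Otherwise $M_P$ rejects or simulates forever, and either way
$w\notin L(M_P)$.
\end{proof}

\paragraph{The unary and nondeterministic cases.}
The simulation is deterministic and never distinguishes between input
letters. So the same construction gives an automaton $M_P$ of the same
type as $D$, and over the same alphabet.

\section{The reduction}
\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a recursive $f$ bounds the trade-off. Given a register
program $P$ with $m$ lines, proceed as follows.
\begin{enumerate}
\item Construct $M_P$, and list all $\tdfa_k$s $B_1,\dots,B_t$ of size at
most $f(\size(M_P))$.
\item For each $i$, find a string $w_i$ that belongs to exactly one of
$L(B_i)$ and $L(D)$. Let $\ell=\max\{0,|w_1|,\dots,|w_t|\}$.
\item Run $P$ for $m\ell$ steps, and report whether it has halted.
\end{enumerate}
Each $w_i$ exists by the choice of $D$. Since membership is decidable, we
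find one by trying all strings over the letters of $B_i$ and $D$ in order
of length. Thus the procedure always terminates.

If $P$ does not halt, the report is negative. Suppose that $P$ halts.
Then $L(M_P)$ is finite, by~\eqref{eq:time} and
Lemma~\ref{lem:truncation}, so $M_P$ has an equivalent $\tdfa_k$. By the
assumption on $f$, some $B_i$ is equivalent to $M_P$. This $B_i$ agrees
with $D$ on all strings shorter than $\mu(P)$, and so
\[
\mu(P)\leq|w_i|\leq\ell.
\]
By~\eqref{eq:time}, $P$ halts within $m\ell$ steps, and the report is
positive. The procedure therefore decides halting, contrary to
Fact~\ref{fact:halting}.

\smallskip\noindent\textbf{The unary and nondeterministic cases.}
Take $D$ of the required type, so that $M_P$ has this type too, and in
Step~1 list the $k$-head automata of this type. The rest is unchanged.
\end{proof}

\section{Conclusion}

The trade-off from $k+1$ to $k$ heads is non-recursive because two heads
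can cut a hard language off at the peak of a register program. We applied
the bound $f$ only to finite truncations of $L(D)$, so the theorem holds
already for finite unary languages.

Lemma~\ref{lem:truncation} also recovers the intermediate result
of~\cite{ka04} that the $(k+1)$-head automata with no $k$-head equivalent
are not recursively enumerable. Give $P$ a new register and increment it
before each original instruction. The peak is then infinite iff $P$
loops. So $L(M_P)$ equals $L(D)$ if $P$ loops, and is finite if $P$
halts.

\appendix
\section*{Appendix}

\paragraph{From Turing machines to register programs.}
For completeness, here is the standard proof of
Fact~\ref{fact:halting}~\cite{mi67}. Let $T$ be a Turing machine with one
two-way infinite tape and symbols $0,\dots,b-1$, where $b\geq2$ and $0$
is the blank. A program keeps the state of $T$ and the scanned symbol in
its line number. Registers $r_1$ and $r_2$ hold the tape to the left and
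to the right of the head, read in base $b$ with the least significant
digit next to the head. To write $a$ and move right, the program replaces
$r_1$ by $br_1+a$ and divides $r_2$ by $b$; the remainder is the new
scanned symbol. Each of the two operations starts by moving its operand,
unit by unit, into an empty register $r_3$. For the first, empty $r_3$
with $b$ increments of $r_1$ per decrement, and then increment $r_1$
another $a$ times. For the second, empty $r_3$ with one increment of
$r_2$ after every $b$th decrement, keeping the count modulo $b$ in the
line number. Left moves are symmetric, and the program halts when $T$
does. Zero registers represent a blank tape. So the run of the program
halts iff $T$ halts on the blank tape, which is undecidable.

\end{document}
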